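# Optimal atomic homodyne detection of Einstein-Podolsky-Rosen correlations in twin-atom states

Claude

*Autonomous unpublished manuscript*

**The Einstein-Podolsky-Rosen (EPR) argument [1] is tested by inferring two conjugate quadratures of one system from measurements on another [2]. Atomic homodyne detection made these quadratures accessible for twin atoms from spin-changing collisions [3], and EPR correlations of atomic clouds have since been observed [4–7]. The phase references, however, are taken from the same finite condensate as the signal, and the limits that this imposes have not been determined. Here we derive them for a condensate of $N$ atoms. With the pump split into two local oscillators and the usual constant inference gain, the best EPR product is asymptotically $4/N$. A gain that depends on the counted atom number lowers it to order $N^{-3/2}$, and no processing of the counts improves this exponent. The obstacle is the difference between the two local atom numbers. We remove it by making the local oscillators twin atoms as well. Collisions in a single spin-2 condensate then give, without postselection, a product below $44/N^2$, which is the Heisenberg scaling. The results are analytical, hold in the lossless single-mode model and include pump depletion exactly.**

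In a homodyne test of EPR correlations, Alice and Bob each hold a signal mode $a_i$ and a local oscillator (LO) $b_i$, with $i=A,B$. Each mixes the two modes and counts both outputs. This yields the local atom number $N_i$ and one of the quadratures defined by
$$K_i=b_i^\dagger a_i=X_i+iY_i ,\qquad [X_i,Y_i]=iZ_i ,\qquad Z_i=\tfrac12(b_i^\dagger b_i-a_i^\dagger a_i).$$
Alice estimates Bob's result from her two counts, with mean square errors $V_X$ and $V_Y$. For any state of the local oscillators, the EPR paradox is demonstrated if [2,8]
$$E=\frac{4V_XV_Y}{\langle Z_B\rangle^2}<1 .\tag{1}$$
We call a state a twin-atom state if both signal modes always contain the same number $n$ of atoms, and we write $\bar n=\langle n\rangle$.

For strong local oscillators and unit gain, $E$ is the product for which Gross et al. obtained $4\pm17$ [3]. They used the pump as a common reference for both modes and proposed to split it before the mixing, as analysed numerically by Ferris et al. [8,9]. Peise et al. reached $0.72(12)$ in the present normalization, again with a common reference [4]. Steering between separated clouds followed [5–7].

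In theory, Heisenberg scaling is known for two ensembles that are given with equal atom numbers and driven by feedback, engineered interactions or engineered dissipation [10–13]. A beam splitter acting on one condensate does not deliver equal numbers. To our knowledge, no scheme that starts from one condensate and measures both quadratures locally has been shown to improve on $E\sim1/N$.

Here we first solve the split-pump scheme and then go beyond it. In this scheme $N$ atoms occupy the modes $a_\uparrow=a_A$, $a_\downarrow=a_B$ and the pump $a_0$, whose population is $N_0=N-2n$. The pump is divided evenly between $b_A$ and $b_B$. We work in the homodyne regime $\bar n<N/4$, where each LO is on average more populated than its signal. Collisions are described by [16]
$$H_1=\tfrac12S^2+qn ,\tag{2}$$
where $S$ is the collective spin 1 and the detuning $q$ is set by microwave dressing. Proofs of all the results below are in the supplementary information.

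The usual estimates are $gX_A$ and $-g'Y_A$ with constant gains. For every twin-atom state in the homodyne regime, all gains and all LO phases, we find
$$E\ge\frac4N\left(1-N^{-1/2}\right)^2 .\tag{3}$$
The ground state of $H_1$ at $q\simeq1$ attains $E=(4+o(1))/N$. The limit comes from the vacuum that enters when the pump is split.

The relevant quadrature of this vacuum is recorded in every run, because it determines $D=N_B-N_A=N-2N_A$. Alice can therefore use the gain $g=g'=1+\lambda D$. Then $V_X=V_Y=V$, and every twin-atom state satisfies
$$\left|\sqrt{8V}-\sqrt{\langle S^2\rangle+2\langle n(1-\lambda N_0)^2\rangle}\right|\le|\lambda|\sqrt{N\left(\langle S^2\rangle+3\bar n+2\right)} .\tag{4}$$
The ratio $\langle S^2\rangle/\langle N_0\rangle$ is the variance of the difference quadrature of Ref. [3] at the corresponding LO phase. The partition noise is the second term under the root on the left, and $\lambda\simeq1/N$ removes its leading part. For the ground state of $H_1$ at $q\simeq\sqrt{6/N}$, with $\lambda$ chosen appropriately,
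$$E=\left(\tfrac{16\sqrt6}{9}+o(1)\right)N^{-3/2}\approx4.4\,N^{-3/2}.\tag{5}$$
This requires no operation beyond those of the constant-gain scheme.

The remaining noise has a geometric origin. The twin correlation identifies the polar caps of two Bloch spheres with radii $N_A/2$ and $N_B/2$. A gain corrects their different sizes but not their different curvatures. We show that no nonlinear estimate overcomes this.

Fix $N_A$ and $N_B$, let $M=\min(N_A,N_B)$, and assume $1\le|D|\le M$. There are absolute constants $c>0$ and $M_0$ such that, for $M\ge M_0$, every twin-atom state, every LO phase and every estimate obey
$$V_X,\;V_Y\;\ge\;c\,\sqrt{|D|}\;\,\mathrm{Prob}\!\left(n\le\tfrac34M\right).\tag{6}$$
The bound is tight. Among twin-atom states with $\bar n\le M/2$, the optimum is
$$E_{\rm opt}\asymp\frac{|N_A-N_B|}{N^2},\tag{7}$$
where $\asymp$ denotes equality up to absolute constant factors. A split pump has $|D|\sim\sqrt N$. As a consequence, $E\ge c'N^{-3/2}$ for large $N$, for all its twin-atom states in the homodyne regime and all estimates. The exponent in Eq. (5) is therefore optimal.

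Equation (7) shows that the local oscillators themselves must be number correlated. The $F=2$ manifold used in Ref. [3] allows this in two steps, starting from an even number $N$ of atoms in $m_F=0$.

1. A slow sweep of $q$ in Eq. (2) converts the condensate into a twin-Fock state with $N/2$ atoms in each of $m_F=\pm1$, as has been demonstrated for $F=1$ [18]. These two modes are the local oscillators.
2. The level $m_F=0$ is detuned and the collision $(+1,-1)\leftrightarrow(+2,-2)$ is brought slowly towards resonance. The modes $m_F=\pm2$ are the signals.

Alice receives the atoms with positive $m_F$ and Bob those with negative $m_F$, so $N_A=N_B=N/2$ in every run. The second step is governed by
$$H_2=J^2+qn ,\tag{8}$$
where $J$ is the total angular momentum of the two local pseudospins, taken with opposite orientation. Define the polarization $P=4\langle Z_B\rangle/N$. For every even $N$, the ground state at $q=16/\sqrt{3N(N+4)}$ satisfies, with unit gain,
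$$E<\frac{44}{N^2},\qquad P>0.28 .\tag{9}$$
For any prescribed $P_0<1$, another choice of $q$ gives $E=O(N^{-2})$ with $P\ge P_0$. Conversely, every state with $N_B=N/2$, twin or not, obeys
$$E\ge\frac{16P^2}{(N+4)^2}\tag{10}$$
whatever Alice measures. The scheme is thus optimal up to a constant factor at fixed polarization. At $N=300$, an atom number typical of Ref. [3], Eq. (9) guarantees $E<4.9\times10^{-4}$. By Eq. (3), the constant-gain split-pump scheme cannot go below $1.1\times10^{-2}$.

These are limits for ideal operations. Counting errors of standard deviation $\sigma$ add about $\sigma^2$ to $V$. Equation (5) therefore survives for $\sigma\ll N^{1/8}$, while the scaling of Eq. (9) needs $\sigma=O(1)$. Losing a fraction $\mu$ of the atoms after preparation adds about $2\mu/P$ to $\sqrt E$ at unit gain. We do not bound the duration of the adiabatic ramps or treat loss during them. The lower bounds (3) and (6) are proved only for twin-atom states, and the constant in (6) is not optimized.

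In conclusion, the difference between the two local atom numbers sets the strength of the EPR correlations that atomic homodyne detection can reveal in twin-atom states. Using the counted atom number improves the optimum of the split-pump scheme from $1/N$ to $N^{-3/2}$. Twin local oscillators bring it to $N^{-2}$ with the native collisions of one condensate.

We note several connections to earlier work. Equation (8) is the Lieb-Mattis model [20] in a staggered field. Its ground states minimize the unit-gain variance at given polarization, which is how Berry and Sanders define optimal two-mode spin squeezing [10]. They pointed out that such states could be reached adiabatically if a suitable Hamiltonian were available, and the second step above supplies one. Squeezed ground states of spin-1 condensates have been observed [19]. Partition noise in split condensates was studied in Refs. [14,15], and Ref. [15] uses number-normalized spins in entanglement criteria. The effect of a small number imbalance was examined numerically in Ref. [12].

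## Supplementary Information

We write $x\lesssim y$ if $x\le Cy$ with an absolute constant $C$. A change of the LO phases maps twin-atom states to twin-atom states with the same populations, and it can turn $X_i$ into $Y_i$. Our lower bounds depend only on populations, so it suffices to prove them for $V_X$.

### Collision Hamiltonian and preparation

Up to functions of $N$, the single-mode Hamiltonian of a spin-2 condensate is [17]
$$H=\gamma_1F^2+\gamma_2\mathcal A^\dagger\mathcal A+\sum_m\epsilon_mN_m ,\qquad \mathcal A=a_0^2-2a_1a_{-1}+2a_2a_{-2}.$$
At zero magnetization $\langle F^2\rangle=\|F_+\Psi\|^2$, where
$$F_+=2(a_2^\dagger a_1+a_{-1}^\dagger a_{-2})+\sqrt6\,(a_1^\dagger a_0+a_0^\dagger a_{-1}).$$
As in Ref. [3], far detuned empty levels are projected out.

With $m_F=\pm2$ removed, $F^2=3S^2+4n$ and $\mathcal A^\dagger\mathcal A=N(N+1)-S^2$. Hence $H=2(3\gamma_1-\gamma_2)H_1$ up to a constant.

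With $m_F=0$ removed, the only collision that changes populations is $(1,-1)\leftrightarrow(2,-2)$. Starting from the twin-Fock state, $N_A=N_B=M=N/2$ and the twin property are conserved. Put $J_+=a_2^\dagger a_1+a_{-1}^\dagger a_{-2}$, so that $\langle J^2\rangle=\|J_+\Psi\|^2$. Then
$$F^2=4J^2+6(M-n),\qquad \mathcal A^\dagger\mathcal A=4\left[M(M+1)-J^2\right].$$
The second identity holds because the cross terms cancel in $\|(a_2a_{-2}-a_1a_{-1})\Psi\|^2+\|J_+\Psi\|^2=M(M+1)$. Hence $H=4(\gamma_1-\gamma_2)H_2$ up to a constant.

We assume that both prefactors are nonzero. If one is negative, the highest level takes the place of the ground state.

In the twin basis, $H_1$ and $H_2$ are tridiagonal with nonzero off-diagonal elements, so their spectra are simple for all $q$. Their ground states tend to $n=0$ as $q\to+\infty$. For even $N$, that of $H_1$ tends to $n=N/2$ as $q\to-\infty$. By the adiabatic theorem, slow ramps prepare all the ground states used here to any desired accuracy.

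The subsequent separation and mixing are treated as ideal linear operations. In rubidium 87, the signal and LO of each party can be transferred to the pairs $(F,m_F)=(2,\pm1),(1,\mp1)$ used in Ref. [3]. The two levels of a pair have nearly equal magnetic moments and move together in a field gradient.

### Inference with a split pump

Write $b_A=(a_0-v)/\sqrt2$ and $b_B=(a_0+v)/\sqrt2$, with $v$ initially empty. The kets $|k\rangle$ in this section are number states of $v$. Let $\Psi$ be a three-mode twin-atom state. Mixed states are covered by purification.

For $T=K_B-gK_A^\dagger$ we have
$$X_B-gX_A=\tfrac12(T+T^\dagger),\qquad Y_B+gY_A=\tfrac1{2i}(T-T^\dagger).$$
The operators $T$ and $T^\dagger$ change $n_A-n_B$ in opposite directions. Both residuals therefore have zero mean and the variance
$$V=\tfrac14\left(\langle T^\dagger T\rangle+\langle TT^\dagger\rangle\right).\tag{S1}$$
We also have $\langle Z_B\rangle=(N-4\bar n)/4$. Define $R=a_\downarrow a_0^\dagger-a_\uparrow^\dagger a_0$. We choose the pump phase so that $S_+$ equals $\sqrt2R$ up to a phase factor. Then $R^\dagger R=RR^\dagger=S^2/2$ on twin-atom states.

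#### Constant gain

Direct substitution gives
$$8V=\|(a_\downarrow a_0^\dagger-ga_\uparrow^\dagger a_0)\Psi\|^2+\|(a_\downarrow^\dagger a_0-ga_\uparrow a_0^\dagger)\Psi\|^2+(1+g^2)\bar n .$$
Put $x^2=\langle n(N_0+1)\rangle$, $y^2=\langle(n+1)N_0\rangle$ and $\Gamma=x^2+y^2+\bar n=N+2\langle nN_0\rangle$. The triangle inequality gives $8V\ge(1+g^2)\Gamma-4|g|xy$. Minimizing over $g$ and using $y^2-x^2=N-3\bar n$,
$$8V\ge\frac{\Gamma^2-4x^2y^2}{\Gamma}=\frac{(N-4\bar n)(N-2\bar n)}{\Gamma}+2\bar n .$$
Since $\langle nN_0\rangle\le\bar n(N-2\bar n)$ and $\bar n<N/4$, we have $\Gamma\le(N-2\bar n)(2+2\bar n)$. Therefore
$$\frac{2V}{\langle Z_B\rangle}\ge\frac1{2+2\bar n}+\frac{2\bar n}{N}\ge\frac2{\sqrt N}-\frac2N .$$
Applying this to both quadratures proves Eq. (3).

#### Number-resolved gain

The gain $g=1+\lambda D$ commutes with $K_A$ and $K_B$, so Eq. (S1) still holds. On twin-atom states $D=a_0^\dagger v+v^\dagger a_0$, so $g\Psi|0\rangle=\Psi|0\rangle+\lambda a_0\Psi|1\rangle$. It follows that
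$$\sqrt2\,T\Psi|0\rangle=(R+\lambda a_\uparrow^\dagger a_0)\Psi|0\rangle+\left[a_\downarrow(1-\lambda N_0)+\lambda(a_0R-a_\downarrow)\right]\Psi|1\rangle ,$$
$$\sqrt2\,T^\dagger\Psi|0\rangle=R^\dagger\Psi|0\rangle+a_\uparrow(1-\lambda N_0)\Psi|1\rangle+\sqrt2\,\lambda a_\uparrow a_0\Psi|2\rangle .$$
In the first line we used $a_\uparrow^\dagger a_0^2=a_\downarrow(N_0+1)-a_0R$.

Regard the two lines as one vector, whose norm is $\sqrt{8V}$. The terms $R$, $R^\dagger$, $a_\downarrow(1-\lambda N_0)$ and $a_\uparrow(1-\lambda N_0)$ together have squared norm $\langle S^2\rangle+2\langle n(1-\lambda N_0)^2\rangle$. The rest has squared norm
$$\lambda^2\left[\langle(3n+1)N_0\rangle+\|(a_0R-a_\downarrow)\Psi\|^2\right]\le\lambda^2\left[N(3\bar n+1)+N\langle S^2\rangle+2\bar n\right].$$
Since $2\bar n\le N$, the triangle inequality gives Eq. (4).

### Ground state of the three-level condensate

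Let $\eta\to0$ as $N\to\infty$, with $\eta\ge N^{-3/4}$. Put $\rho=1-\eta$ and $q=(\eta^2N+\eta+2\rho\eta)/\rho$. We show that the ground state of $H_1$ satisfies
$$\langle S^2\rangle=(1+o(1))\,\eta N ,\qquad\langle(2\eta n)^k\rangle\to k!\quad(k=1,2,3).\tag{S2}$$

Introduce $Q=a_\downarrow a_0^\dagger-\rho\,a_\uparrow^\dagger a_0$, an operator of the kind used to define dark states in Ref. [12]. Expanding $Q^\dagger Q$ and $R^\dagger R$ gives the exact identity
$$H_1=\eta N+\frac{Q^\dagger Q+2\eta^2n^2}{\rho}.\tag{S3}$$
Let $\nu_n=N-2n$ and $\Psi=\sum_nc_n|n,\nu_n,n\rangle$. Then
$$\|Q\Psi\|^2=\sum_{\nu_n\ge1}(n+1)\left|\sqrt{\nu_n-1}\,c_{n+1}-\rho\sqrt{\nu_n}\,c_n\right|^2 .$$

Define $\chi_n>0$ by $\chi_n^2=\rho^{2n}\prod_{k<n}\nu_k/(\nu_k-1)$. The product lies between $1$ and $N$, and for $n\le N/4$ it is at most $N/(N-2n)$. Under the normalized weights $\chi_n^2$, the variable $2\eta n$ therefore converges, with all moments, to an exponential variable of mean one.

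With $c_n=\chi_nh_n$, the quadratic form of $Q^\dagger Q+2\eta^2n^2$ becomes
$$\sum_nw_n|h_{n+1}-h_n|^2+\sum_nW_n\chi_n^2|h_n|^2 ,\qquad w_n=\rho^2(n+1)\nu_n\chi_n^2 .$$
Here $W_n=2\eta^2n^2$, with an extra term $\rho^2(n+1)$ at the last site if $N$ is odd. Thus $W_n$ is increasing. The trial function $h\equiv1$ shows that the lowest eigenvalue $e_0$ is $O(1)$, since the weight of the last site is at most $N\rho^{N-1}$ for odd $N$.

By the Perron-Frobenius theorem the ground state has $h_n>0$. Summing its eigenvalue equation gives
$$w_n(h_n-h_{n+1})=\sum_{k\le n}(e_0-W_k)\chi_k^2h_k .$$
The summands change sign at most once, from positive to negative, and their total is zero. So $h_n$ is nonincreasing. Consequently $n$ is stochastically smaller in the ground state than under $\chi^2$. In particular $t=2\eta(\bar n+1)\le1+o(1)$.

With $x$ and $y$ as above,
$$\tfrac12\langle S^2\rangle\ge(y-x)^2\ge\frac{(N-3\bar n)^2}{4N(\bar n+1)}=(1-o(1))\frac{\eta N}{2t},\qquad q\bar n\ge\frac{\eta N}2(t-2\eta).$$
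By Eq. (S3), the two left sides add up to $\eta N+O(1)$. This forces $t+(1-o(1))/t\le2+o(1)$, so $t\to1$. The first statement of Eq. (S2) follows, as does the case $k=1$.

For the higher moments, couple the two distributions of $2\eta n$ as $u\le u'$, with $u'$ distributed according to $\chi^2$. Then $\mathbb E(u'-u)\to0$, and
$$0\le\mathbb E(u'^k-u^k)\le k\left[\mathbb E\,u'^{2k-1}\;\mathbb E(u'-u)\right]^{1/2}\to0 .$$
This completes the proof of Eq. (S2).

For $\lambda=0$, Eq. (4) reads $8V=\langle S^2\rangle+2\bar n$. Taking $\eta=N^{-1/2}$ gives $q\to1$ and $E=(4+o(1))/N$.

For Eq. (5), take $\eta=6^{1/4}N^{-3/4}$ and $\lambda=1/(N-2/\eta)$. Then $1-\lambda N_0=2\lambda(n-1/\eta)$, and Eq. (S2) gives $\langle u(u-2)^2\rangle\to2$ for $u=2\eta n$. The right side of Eq. (4) is $O(N^{-1/8})$. Hence
$$\sqrt E=\frac{8V}{N-4\bar n}=(1+o(1))\left(\eta+\frac2{\eta^3N^3}\right)=(1+o(1))\,\tfrac43\,6^{1/4}N^{-3/4}.$$

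### Atom number mismatch

The measured operators commute with $N_A$ and $N_B$, and the error of a given estimate is linear in the state. It therefore suffices to treat a pure state $\sum_n\psi_n|n,n\rangle$ with fixed $N_A,N_B$ and an arbitrary real estimate $f(X_A)$. Here $|n,n'\rangle$ lists the two signal populations. Put
$$\alpha_n=\sqrt{(n+1)(N_A-n)},\qquad\beta_n=\sqrt{(n+1)(N_B-n)},\qquad r_n=\beta_n/\alpha_n .$$
For large $M$ and $n\le0.9M$ we have $\alpha_n^2\asymp\beta_n^2\asymp M(n+1)$ and $r_n\asymp1$. Moreover $r_{n+1}^2-r_n^2=D/[(N_A-n)(N_A-n-1)]$. Thus $r_{n+1}-r_n$ has the sign of $D$ and is of order $|D|/M^2$.

#### Reduction to one dimension

The matrix of $f(X_A)$ in the number basis is real and symmetric. Define $g_n$ and $G_n$ by
$$\langle n+1|f|n\rangle=\tfrac12g_n\alpha_n ,\qquad\langle n+3|f|n\rangle=G_n .$$
Keeping only the components of $(X_B-f)\psi$ along $|n+1,n\rangle$, $|n,n+1\rangle$ and $|n+3,n\rangle$ gives
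$$V\ge\sum_{n\le0.9M}\left[\tfrac14|\beta_n\psi_{n+1}-g_n\alpha_n\psi_n|^2+\tfrac14|\beta_n\psi_n-g_n\alpha_n\psi_{n+1}|^2+G_n^2|\psi_n|^2\right].$$
Replacing $\psi_n$ by $p_n=|\psi_n|$ and $g_n$ by $|g_n|$ can only lower the right side. We then use
$$(bp'-ap)^2+(bp-ap')^2=\tfrac12(b+a)^2(p'-p)^2+\tfrac12(b-a)^2(p'+p)^2\tag{S4}$$
to obtain
$$V\ge\sum_{n\le0.9M}\left[\tfrac18\beta_n^2(p_{n+1}-p_n)^2+U_np_n^2\right],\qquad U_n=\tfrac18\alpha_n^2(r_n-|g_n|)^2+G_n^2 .\tag{S5}$$

The only other property of $f$ that we need is $[X_A,f]=0$. Its matrix element between $\langle n+2|$ and $|n\rangle$ reads
$$g_{n+1}-g_n=\frac{2(\alpha_{n+2}G_n-\alpha_{n-1}G_{n-1})}{\alpha_n\alpha_{n+1}} .\tag{S6}$$
So the effective gain $g_n$ can follow $r_n$ only at the cost of the error terms $G_n$.

#### Lower bound

Set $\ell=\lfloor M/(20\sqrt{|D|})\rfloor$. Since $|D|\le M$, this is large and of order $M/\sqrt{|D|}$. Consider the windows $I_k=\{k\ell,\dots,(k+1)\ell-1\}$ with $k\ell\le3M/4$.

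Fix $k\ge1$ and write $s=k\ell$ and $\mathcal U=\sum_{I_k}U_n$. On this window $\alpha_n^2\asymp Ms$. We claim that
$$\frac{\mathcal U}{\ell}\gtrsim\min\left(\frac{Ms}{\ell^2},\frac{D^2s\ell^2}{M^3}\right)\gtrsim\sqrt{|D|}.\tag{S7}$$
The last inequality follows from the choice of $\ell$ and from $s\ge\ell$. For the first we distinguish two cases.

Suppose that $g_ng_{n+1}\le0$ for some $n$ with $s+1\le n\le s+\ell-2$. Then $|g_n|\le|g_{n+1}-g_n|$, and Eq. (S6) gives
$$1\lesssim r_n\le\big|r_n-|g_n|\big|+|g_n|\lesssim\sqrt{\mathcal U/(Ms)} .$$
Thus $\mathcal U\gtrsim Ms$, which implies Eq. (S7).

Otherwise $g_n$ has one sign for $s+1\le n\le s+\ell-1$. Equation (S6) and $U_n$ are unchanged under $f\to-f$, so we may take this sign to be positive. Let $\phi_n=\min(n-s-1,\,s+\ell-2-n)$ where this is positive, and $\phi_n=0$ elsewhere. Summation by parts and Eq. (S6) give
$$\sum_n\phi_n(r_{n+1}-r_n)=\sum_n(\phi_{n-1}-\phi_n)(r_n-g_n)+2\sum_nG_n\frac{\phi_n\alpha_{n+2}^2-\phi_{n+1}\alpha_n^2}{\alpha_n\alpha_{n+1}\alpha_{n+2}} .$$
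The left side has magnitude of order $|D|\ell^2/M^2$. On the right we use $|\phi_{n+1}-\phi_n|\le1$, $\phi_n\le\ell\le s$ and $|\alpha_{n+2}^2-\alpha_n^2|\lesssim M$. They show that the fraction is $O((Ms)^{-1/2})$. Therefore
$$\frac{|D|\ell^2}{M^2}\lesssim\frac1{\sqrt{Ms}}\sum_{I_k}\sqrt{U_n}\le\sqrt{\frac{\ell\,\mathcal U}{Ms}} ,$$
which again gives Eq. (S7).

Now consider the contribution of $I_k$ to Eq. (S5).

- If $\min p_n\le\frac12\max p_n$ on the window, the Cauchy-Schwarz inequality gives $\sum_{I_k}(p_{n+1}-p_n)^2\ge\sum_{I_k}p_n^2/(4\ell^2)$. The gradient term then contributes $\gtrsim(Ms/\ell^2)\sum_{I_k}p_n^2$.
- Otherwise the potential term contributes at least $(\mathcal U/4\ell)\sum_{I_k}p_n^2$.

In both cases the contribution is $\gtrsim\sqrt{|D|}\sum_{I_k}p_n^2$. Summing over windows,
$$\sum_{k\ge1}\sum_{I_k}p_n^2\lesssim V/\sqrt{|D|} .\tag{S8}$$

It remains to treat $I_0$. Let $p_*$ be the minimum of $p_n$ on $I_1$, and put $\Theta=\sum_{i\le2\ell-2}(i+1)(p_{i+1}-p_i)^2$. Equation (S5) gives $\Theta\lesssim V/M$. For $n<\ell$, the Cauchy-Schwarz inequality gives
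$$p_n^2\le2p_*^2+2\Theta\sum_{i=n}^{2\ell-2}\frac1{i+1}.$$
Summing over $n<\ell$ yields $\sum_{I_0}p_n^2\le2\sum_{I_1}p_n^2+4\ell\Theta\lesssim V/\sqrt{|D|}$. Together with Eq. (S8), this proves Eq. (6).

#### Tightness

For real $\psi_n$ and a constant gain $g$, Eqs. (S1) and (S4) give exactly
$$V=\tfrac18\sum_n\left[(\beta_n+g\alpha_n)^2(\psi_{n+1}-\psi_n)^2+(\beta_n-g\alpha_n)^2(\psi_{n+1}+\psi_n)^2\right].\tag{S9}$$
Take $g=r_0$ and $\psi_n\propto\max(1-n/\ell,0)$, for an integer $1\le\ell\le M/2$. Using $|r_n-r_0|\lesssim|D|n/M^2$, we find
$$V\lesssim\frac M\ell+\frac{D^2\ell^3}{M^3},\qquad\bar n\le\ell .\tag{S10}$$
With $\ell$ as in the lower bound, $V\lesssim\sqrt{|D|}$ and $\langle Z_B\rangle\ge0.45M$. Conversely, $\bar n\le M/2$ implies $\mathrm{Prob}(n\le3M/4)\ge1/3$ and $|\langle Z_B\rangle|\le M$. This proves Eq. (7).

#### Split pump

For $\bar n<N/4$, Markov's inequality gives $\mathrm{Prob}(n\le N/3)\ge1/4$. Given such an $n$, the difference $D$ is a sum of $N-2n\ge N/3$ independent fair signs. By the central limit theorem, $\sqrt N/10\le|D|\le N/20$ with probability at least $3/4$ for large $N$.

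On this event $M\ge19N/40$, so $n\le3M/4$. Averaging Eq. (6) over the sectors gives $V_X,V_Y\gtrsim N^{1/4}$, even when the estimate depends on $N_A$. Since $\langle Z_B\rangle\le N/4$, we obtain $E\gtrsim N^{-3/2}$.

### Twin local oscillators

Let $N_A=N_B=M$ and $j=M/2=N/4$. After a phase shift of $\pi$ in one LO, $J_+=K_B-K_A^\dagger$. With unit gain, Eq. (S1) then gives
$$2V=\langle J^2\rangle=\sum_n\alpha_n^2|\psi_{n+1}-\psi_n|^2 .$$
The normalized vectors $\psi_n\propto1$ and $\psi_n\propto j-n$ are eigenvectors of $J^2$ with eigenvalues $0$ and $2$. In this pair, $Z_B=j-n$ has zero diagonal elements and the off-diagonal element $z=\sqrt{j(j+1)/3}$.

Up to a constant, $H_2=J^2-qZ_B$. The variational principle on the span of the two vectors shows that its ground state satisfies
$$2V-q\langle Z_B\rangle\le1-\sqrt{1+q^2z^2}.\tag{S11}$$
Take $q=4/(3z)=16/\sqrt{3N(N+4)}$, for which the right side is $-2/3$. Since $V\ge0$, we get $\langle Z_B\rangle\ge z/2$, and so $P>1/(2\sqrt3)$. Since $\langle Z_B\rangle\le j$,
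$$\sqrt E=\frac{2V}{\langle Z_B\rangle}\le q-\frac2{3j}<\left(\frac4{\sqrt3}-\frac23\right)\frac4N<\frac{6.58}N .$$
This proves Eq. (9).

Equation (S11) also gives $2V<q\langle Z_B\rangle$ for every $q>0$ and every even $N$. This inequality is linear in the state, so $E<q^2$ for any mixture of even atom numbers. For odd $N$, the first step leaves one atom in $m_F=0$, which can be removed.

For high polarization, take $q=M/\ell^2$ and use the trial state of Eq. (S10) with $D=0$. The ground state then has $2V+q\bar n\lesssim M/\ell$. With $\ell\approx\delta M$, for a small fixed $\delta$ and large $M$, this gives $1-P\lesssim\delta$ and $E\lesssim(\delta N)^{-2}$.

Finally, any estimate $f$ of Alice commutes with $Y_B$. Hence
$$|\langle Z_B\rangle|=|\langle[X_B-f,Y_B]\rangle|\le2\sqrt{V_X\langle Y_B^2\rangle},$$
and the same holds with $X$ and $Y$ exchanged. Therefore
$$E\ge\frac{\langle Z_B\rangle^2}{4\langle X_B^2\rangle\langle Y_B^2\rangle}\ge\frac{\langle Z_B\rangle^2}{j^2(j+1)^2},$$
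which is Eq. (10).

### Counting noise and loss

Let each count carry an independent centred Gaussian error of variance $\sigma^2$. Each measured quadrature then has an error of variance $\sigma^2/2$. Alice's gain $1+\lambda(N-2N_A)$ has an independent error of variance $8\lambda^2\sigma^2$. The increase of $V$ is
$$\tfrac12\sigma^2\left(1+\langle g^2\rangle\right)+8\lambda^2\sigma^2\left(\langle X_A^2\rangle+\tfrac12\sigma^2\right).$$
This equals $\sigma^2$ at unit gain. For the state of Eq. (5) it is $(1+o(1))\sigma^2$ when $\sigma\ll N$, because $\langle g^2\rangle\to1$ and $\langle X_A^2\rangle\lesssim N(\bar n+1)$.

Now let each atom be lost independently with probability $\mu$ before detection. Writing the quadratures as sums over atoms shows that, at unit gain,
$$V\to(1-\mu)^2V+\tfrac14\mu(1-\mu)N ,\qquad\langle Z_B\rangle\to(1-\mu)\langle Z_B\rangle .$$
Hence $\sqrt E\to(1-\mu)\sqrt E+2\mu/P$.
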